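\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{pr}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\numberwithin{equation}{section}

\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Band-time limiting without bispectrality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the main benefits of the algebraic Heun operator in band-time limiting are available for every Jacobi matrix, bispectral or not. When the band is an interval, the nontrivial eigenvalues of the limiting operators are simple and obey a sharp separation bound, and the eigenvectors have the Sturm oscillation property. For an arbitrary band in a grid of $n$ polynomially separated points, any eigenvalue, however close to $0$ or $1$, can be computed to high relative accuracy, with a corresponding eigenvector, in $n\log^{O(1)}n$ bit operations. This applies to multiband prolate matrices and to the singular value decomposition of real Cauchy matrices.
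\end{abstract}

\maketitle

\section{Introduction}

This paper has two aims. The first is to show that the simple spectrum and the oscillation properties met in time and band limiting do not depend on a local commuting operator. The second is to compute the eigenvectors without such an operator, in nearly linear time.

The difficulty goes back to Slepian, Landau and Pollak \cite{SP,Slep}. Almost all eigenvalues of a limiting operator crowd exponentially close to $0$ and $1$, so a direct diagonalization in limited precision cannot tell the eigenvectors apart. The classical remedy is a commuting differential operator or tridiagonal matrix. Gr\"unbaum, Vinet and Zhedanov \cite{GVZ}, building on \cite{Perline}, identified the known second order examples as algebraic Heun operators of bispectral pairs. They stressed that the goal of the theory is to compute eigenvectors, and that the commuting property cannot be expected in general.

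Our main result reaches this goal for every system of orthogonal polynomials on a finite set and for every band. On a polynomially separated grid, the cost of one eigenvector is, up to logarithmic factors, the cost of writing it down. A commuting tridiagonal matrix can therefore save only logarithmic factors.

The idea is to multiply the orthogonality measure by $e^t$ on the band. This leaves the eigenvectors unchanged and moves any chosen eigenvalue to $1/2$, where there is no exponential crowding. The factor $e^t$ is typically exponentially large, and the work lies in handling the new measure with few digits. We do so through an equilibrium problem of potential theory.

Section 2 states the two theorems and Section 3 compares them with earlier work. In Section 4 we treat bands that are intervals, including the case of differential operators. Section 5 introduces the commuting family that replaces the Heun operator, and Section 6 constructs a well conditioned basis from the equilibrium problem. Section 7 collects facts on hierarchical matrices, which are used in Section 8 to solve that problem quickly. The algorithm is assembled in Section 9 for a given measure and in Section 10 for given recurrence coefficients. Examples and conclusions occupy Sections 11 and 12.

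\section{What is the commuting operator needed for?}

Let $L$ be a Jacobi matrix in an orthonormal basis $d_0,\dots,d_{n-1}$:
\[
Ld_m=a_{m+1}d_{m+1}+b_md_m+a_md_{m-1},\qquad a_1,\dots,a_{n-1}>0,\quad a_0=a_n=0.
\]
We call its eigenvalues $x_0<\dots<x_{n-1}$ the \emph{nodes}. Its unit eigenvectors are
\begin{equation}\label{es}
e_s=\sum_m\sqrt{w_s}\,\varphi_m(x_s)\,d_m ,
\end{equation}
where the $\varphi_m$ are the orthonormal polynomials for weights $w_s>0$ on the nodes. We assume no second operator forming a bispectral pair with $L$. Thus the nodes and the weights are arbitrary.

Let $W\subset\{0,\dots,n-1\}$ be any set, called the \emph{band}. Let $\pi_1$ project onto the $e_s$ with $s\in W$, and let $\pi_2$ project onto $d_0,\dots,d_{N-1}$. As in \cite{GVZ}, the limiting operators are
\[
V_1=\pi_1\pi_2\pi_1,\qquad V_2=\pi_2\pi_1\pi_2 .
\]
In the basis $e_s$, the range of $\pi_2$ is
\[
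\mathcal P=\bigl\{(\sqrt{w_s}\,p(x_s))_s:\ \deg p<N\bigr\},
\]
and $V_1$ is the Christoffel--Darboux kernel restricted to $W$. The normalization of the weights plays no role here.

Choose an orthonormal basis of $\mathcal P$ with $V_2f_k=\lambda_kf_k$ and $\lambda_0\ge\dots\ge\lambda_{N-1}$. Since $\langle\pi_1f_j,f_k\rangle=\lambda_k\delta_{jk}$, we can write
\begin{equation}\label{CS}
f_k=\sqrt{\lambda_k}\,u_k+\sqrt{1-\lambda_k}\,v_k ,
\end{equation}
with orthonormal vectors $u_k$ supported on $W$ and orthonormal vectors $v_k$ supported on $W^c$. Terms with a zero coefficient are omitted. Then $V_1u_k=\lambda_ku_k$. Counting the polynomials that vanish on $W$ or on $W^c$ shows that $0<\lambda_k<1$ exactly when
\[
\max(0,N-|W^c|)\le k<\min(N,|W|).
\]
We call such an index \emph{proper} and define its \emph{level} by
\[
\ve_k=\log\frac{1-\lambda_k}{\lambda_k}.
\]
A small absolute error in $\ve_k$ means a small relative error in both $\lambda_k$ and $1-\lambda_k$. For a chain of free fermions with hopping matrix $L$, the levels are the single particle entanglement energies \cite{Peschel}.

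The first service of a commuting tridiagonal matrix is a fast computation of eigenvectors. Our main theorem provides this in general.

\begin{thm}\label{main}
Let $\ell\ge1$ be an integer and $\delta=2^{-\ell}$. Suppose that the nodes lie in $[0,1)$ at mutual distances at least $\delta$, and that we are given either
\begin{enumerate}
\item[(a)] the nodes and the numbers $\log w_s$, with $|\log w_s|\le2^\ell$, or
\item[(b)] the entries of $L$, with $a_1,\dots,a_{n-1}\ge\delta$.
\end{enumerate}
There is a deterministic algorithm which, for any $N$, any band $W$ and any proper $k$, uses $n\ell^{O(1)}$ bit operations and returns $\ve_k$ with error at most $\delta$. It also returns three vectors within distance $\delta$ of
\begin{equation}\label{out}
\sum c_ju_j,\qquad\sum c_jv_j,\qquad\sum c_jf_j ,
\end{equation}
where $\sum c_j^2=1$ and the sums run over the $j$ with $|\ve_j-\ve_k|\le\delta$. The vectors are given in the basis $e_s$, and in case {\rm(b)} also in the basis $d_m$. If $W$ is an interval, the vectors \eqref{out} are $u_k,v_k,f_k$ up to a common sign.
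\end{thm}

The algorithm reads $\ell^{O(1)}$ digits of each input number. Note that $n\le2^\ell$. Taking $\ell=O(\log n)$ covers polynomially separated nodes, exponentially varying weights and polynomial accuracy, at cost $n\log^{O(1)}n$. For a general band, levels can coincide, which is why linear combinations appear in \eqref{out}.

The second service is qualitative: a simple, well separated spectrum and a Sturm theorem. Let $W$ be an interval with $|W|,|W^c|\ge2$. Let $a<b$ be its extreme nodes. In the cyclic order of the nodes, let $c$ follow $b$ and let $d$ precede $a$. Put
\[
\gamma=\frac{(c-a)(d-b)}{(c-b)(d-a)}>1 .
\]

\begin{thm}\label{sturm}
Let $L$ be any Jacobi matrix and $W$ any interval. For proper $k$, the eigenvalue $\lambda_k$ is simple and $u_k$ has exactly $k$ sign changes. If $W$ consists of the largest nodes, $f_k$ also has exactly $k$ sign changes in the basis $d_m$. If $k$ and $k+1$ are proper, then
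\begin{equation}\label{gap}
\ve_{k+1}-\ve_k\ \ge\ 2\log\frac{\sqrt\gamma+1}{\sqrt\gamma-1}\ \ge\ \frac4{\sqrt\gamma}.
\end{equation}
The first inequality is sharp for every $\gamma$.
\end{thm}

The bound depends neither on the weights nor on $N$. Under the hypotheses of Theorem \ref{main} we have $\gamma\le\delta^{-2}$, so the levels are at least $4\delta$ apart.

\section{Background and earlier work}

Local commuting operators were found for the classical polynomials in \cite{G83} and for polynomials with polynomial duals in \cite{Perlstadt,Perline}. Since \cite{GVZ}, commuting operators of higher order have been constructed for large classes of bispectral Darboux transformations \cite{CY,CGYZ}. All these situations are bispectral. The rarity of the phenomenon is already visible for Toeplitz matrices \cite{G81}. For contiguous Fourier submatrices, the commuting matrix is used in \cite{DHO} to compute all singular vectors, though not the singular values below machine precision.

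Without a commuting operator one can always use multiple precision. However, gaps of size $e^{-cn}$ call for order $n$ digits per entry, so a single vector already occupies order $n^2$ bits. Faou and Le H\'enaff \cite{FL} proposed a numerical method for general domains, which follows eigenvectors while the domain varies. Our deformation is similar in spirit, but it preserves the eigenvectors exactly. The estimates of \cite{KRD,GHM} count the eigenvalues away from $0$ and $1$ and do not resolve the crowded ones. The closest algorithms with proven relative accuracy concern Cauchy and Vandermonde matrices. Demmel's \cite{Demmel} takes $O(n^3)$ operations. That of Haut and Beylkin \cite{HB} is faster when only the values above a threshold are wanted. We know of no earlier nearly linear bound for an arbitrary index $k$.

Concentrated functions and their zeros were studied for polynomials on pairs of intervals in \cite{GS}, and for band-limited functions in \cite{Melkman}. Our proof of Theorem \ref{sturm} uses the exterior power method of Gantmacher and Krein \cite{GK}. The gap bound adapts the rational function argument behind the Zolotarev bounds of \cite{BT}.

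Several other ingredients are borrowed. The effect of reweighting on a projection kernel is familiar for determinantal processes \cite{Buf}. The constrained equilibrium problem comes from \cite{Rakh,DS}. Section 7 uses the fast multipole method \cite{GR}, hierarchical matrices \cite{Hack} and spectrum slicing \cite{BM}. The use of a tree as a preconditioner in Section 8 is in the spirit of Vaidya's work on graph Laplacians, and Section 10 starts from the divide and conquer method \cite{Cuppen,GE}. We prove the versions we need, since our bounds count bit operations.

\section{Band and time limiting on an interval}

Call a subspace of a real coordinate space \emph{positive} if its Pl\"ucker coordinates are all nonzero and of one sign. We use the following classical fact \cite[Chapter V]{GK}. A nonzero vector in a positive subspace of dimension $j$ has at most $j-1$ sign changes, whatever signs are given to its zero entries. A nonzero vector orthogonal to that subspace has at least $j$ sign changes after its zero entries are deleted.

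\begin{lem}\label{perron}
Let $\Pi$ be the orthogonal projection onto a positive subspace, and $\pi$ the projection onto a set of consecutive coordinates. Every eigenvalue of $\pi\Pi\pi$ in $(0,1)$ is simple. If exactly $k$ eigenvalues exceed it, counted with multiplicity, its eigenvector has exactly $k$ sign changes.
\end{lem}

\begin{proof}
Use the notation \eqref{CS} for the pair $\pi,\Pi$. Consider the component of $f_0\wedge\dots\wedge f_{N-1}$ with $j$ factors in the range of $\pi$. View it as a matrix $\Psi_j$, with rows labelled by $j$-subsets of the chosen coordinates and columns by $(N-j)$-subsets of the others. Its entries are the Pl\"ucker coordinates, up to signs. These signs depend only on the column, because the chosen coordinates are consecutive. Hence $\Psi_j\Psi_j^T$ has positive entries whenever $\Psi_j\ne0$. By \eqref{CS}, its nonzero eigenvalues are the nonzero products
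\[
\prod_{i\in K}\lambda_i\prod_{i\notin K}(1-\lambda_i),\qquad |K|=j,
\]
with eigenvectors $\bigwedge_{i\in K}u_i$.

Let $0<\lambda_k<1$ and $j\in\{k,k+1\}$. The largest product is nonzero and is attained at $K=\{0,\dots,j-1\}$. By Perron's theorem it is attained only once, so $\lambda_k$ differs from its neighbours. The same theorem shows that $u_0,\dots,u_{j-1}$ span a positive subspace. Thus $u_k$ lies in a positive subspace of dimension $k+1$ and is orthogonal to one of dimension $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sturm}]
In the basis $e_s$, the Pl\"ucker coordinates of $\mathcal P$ are weighted Vandermonde determinants. Hence $\mathcal P$ is positive, and Lemma \ref{perron} applies to $V_1$.

Suppose that $W$ consists of the $J$ largest nodes. Let $L$ act as a derivation on the $J$th exterior power. In the basis built from the $d_m$, this matrix is irreducible and has nonnegative off-diagonal entries. Its top eigenvector $\bigwedge_{s\in W}e_s$ therefore has coordinates of one strict sign. So the range of $\pi_1$ is positive in the basis $d_m$, and Lemma \ref{perron} applies to $V_2$.

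For the gap, the min-max principle gives
\begin{equation}\label{minmax}
e^{\ve_k}=\min_{\dim\mathcal Q=k+1}\ \max_{0\ne p\in\mathcal Q}R(p),\qquad
R(p)=\frac{\sum_{s\notin W}w_sp(x_s)^2}{\sum_{s\in W}w_sp(x_s)^2},
\end{equation}
where $\mathcal Q$ runs over spaces of polynomials of degree less than $N$. Put $z=(\sqrt\gamma-1)/(\sqrt\gamma+1)$. The quadruples $(a,b,c,d)$ and $(-z,z,1,-1)$ have the same cross ratio, so a real M\"obius map $p_1/p_2$ takes the first to the second. Then $|p_1|\le z|p_2|$ on $W$ and $|p_1|\ge|p_2|$ on $W^c$. Consequently
\[
R(p_2h)\le z^2R(p_1h)\qquad(\deg h<N-1).
\]
The polynomials $p_1h$ form a hyperplane. It meets an optimal space for $\ve_{k+1}$ in dimension at least $k+1$. Replacing $p_1h$ by $p_2h$ on the intersection gives $e^{\ve_k}\le z^2e^{\ve_{k+1}}$, which is \eqref{gap}.

For sharpness take only the nodes $a,b,c,d$, with $N=2$ and $w_s=p_2(x_s)^{-2}$. Then $p_1$ and $p_2$ are orthogonal both on $W$ and on $W^c$, with $R(p_2)=1$ and $R(p_1)=z^{-2}$.
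\end{proof}

Simplicity extends to any measure on $\R$ with finite moments and infinite support. Indeed, replace the measure on the band, and on each side of it, by its $N$-point Gauss rule, keeping any piece that is supported on at most $N$ points. This does not change \eqref{minmax}. There is also a version for differential operators.

\begin{pr}\label{SL}
Let $L=-\partial_xp(x)\partial_x+q(x)$, with smooth $p>0$ and $q$, be self-adjoint and bounded below in $L^2(a,b)$, with separated boundary conditions. Let $\pi_1$ be its spectral projection for $(-\infty,\Omega]$, and $\pi_2$ the restriction to $(a,c)$, where $a<c<b$. Then every eigenvalue of $\pi_2\pi_1\pi_2$ in $(0,1)$ is simple.
\end{pr}

\begin{proof}
Let $f$ be an eigenfunction with eigenvalue $\lambda\in(0,1)$. Then $h=\pi_1f$ is in the domain of $L$, and
\[
\pi_2h=\lambda f,\qquad(1-\pi_2)h=(\pi_1-\lambda)f .
\]
If $\lambda$ is multiple, we can choose $f\neq0$ with $h(c)=0$. Cutting off $h$ smoothly just before $c$ shows that $\pi_2h$ is a limit, in the form norm, of functions in the domain of $L$ that vanish near $[c,b)$. Hence $\pi_2h$ and $(1-\pi_2)h$ lie in the form domain and are orthogonal for the form of $\Omega-L$. In terms of the spectral measure $\mu_f$ of $f$, this says that
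\[
\int(\Omega-x)(1_{x\le\Omega}-\lambda)\,d\mu_f(x)=0 .
\]
The integrand is positive for $x\ne\Omega$. Thus $Lf=\Omega f$, which forces $\lambda=1$, a contradiction.
\end{proof}

\section{A commuting family for every measure}

From now on the band is arbitrary. Multiply the weights on $W$ by $e^t$. Let $\pi_2(t)$ be the projection onto the resulting space $e^{t\pi_1/2}\mathcal P$, and put $V_1(t)=\pi_1\pi_2(t)\pi_1$.

By \eqref{CS}, the vectors $e^{t\pi_1/2}f_k$ are still mutually orthogonal. After normalization they have the form \eqref{CS} with the same $u_k,v_k$, and with $\lambda_k$ replaced by $\lambda_k(t)=e^t\lambda_k/(1-\lambda_k+e^t\lambda_k)$. This proves the following.

\begin{pr}\label{tilt}
The operators $V_1(t)=\sum\lambda_k(t)u_ku_k^T$ commute with one another and with $V_1=V_1(0)$. The order of their eigenvalues does not depend on $t$, and the eigenvalues $0$ and $1$ are fixed. For proper $k$,
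\begin{equation}\label{fermi}
\lambda_k(t)=\frac12+\frac12\tanh\frac{t-\ve_k}2,\qquad
2(1-\pi_1)\pi_2(t)u_k=\frac{v_k}{\cosh\frac{t-\ve_k}2}.
\end{equation}
\end{pr}

We need to know the range of $t$. By the Cauchy--Binet formula,
\[
\prod_k(1-\lambda_k+\zeta\lambda_k)=\mathrm{const}\cdot\sum_{|S|=N}\zeta^{|S\cap W|}\prod_{s\in S}w_s\prod_{s<s'\in S}(x_s-x_{s'})^2 .
\]
In case (a) of Theorem \ref{main}, the ratio of two nonzero coefficients of this polynomial is at most $2^n\exp(2n2^\ell)\delta^{-n^2}$. Its nonzero roots are the numbers $-e^{\ve_k}$. Cauchy's bound for the roots and for their reciprocals gives
\begin{equation}\label{range}
|\ve_k|\le1+n+2n2^\ell+\ell n^2\le2^{5\ell}.
\end{equation}
For $|t|\le2^{5\ell}$ the new weights again satisfy (a), with $6\ell$ in place of $\ell$. So our task is to compute $\pi_2$, with small absolute error, for an arbitrary measure satisfying (a). We keep this assumption through Section 9.

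\section{A well conditioned basis}

Let $S$ be a set of $N$ indices, and put
\[
\alpha_s=\sqrt{w_s}\prod_{i\in S\setminus\{s\}}(x_s-x_i).
\]
By Lagrange interpolation, $\mathcal P$ is the graph of the map $B:\R^S\to\R^{S^c}$ with entries
\begin{equation}\label{B}
B_{ji}=\frac{\alpha_j}{\alpha_i\,(x_j-x_i)},\qquad i\in S,\quad j\notin S .
\end{equation}
On $\R^S\oplus\R^{S^c}$ let $X=\left(\begin{smallmatrix}0&-B^T\\B&0\end{smallmatrix}\right)$, and let $\pi_S,\pi_{S^c}$ be the coordinate projections. The matrix $1+X$ maps $\R^S$ onto $\mathcal P$ and $\R^{S^c}$ onto $\mathcal P^\perp$. Since $X\pi_S=\pi_{S^c}X$, we get
\begin{equation}\label{proj}
\pi_2=(1+X)\pi_S(1+X)^{-1}=\pi_{S^c}+(\pi_S-\pi_{S^c})(1+X)^{-1}.
\end{equation}
As $X$ is skew-symmetric, $\|(1+X)^{-1}\|\le1$. Hence $\pi_2$ is a $1$-Lipschitz function of $X$.

The entries of $B$ are usually exponentially large. To make them small we choose $S$ from an equilibrium problem. Put
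\[
\phi_s=\tfrac12\log w_s,\qquad G_{ss'}=\log\frac1{|x_s-x_{s'}|}\quad(s\ne s'),\qquad G_{ss}=g=1+\log\frac1\delta .
\]
Let $\rho^*$ maximize
\[
\Phi(\rho)=\phi\cdot\rho-\tfrac12\rho^TG\rho\qquad\text{on}\qquad
\Delta=\Bigl\{\rho\in[0,1]^n:\ \sum\rho_s=N\Bigr\}.
\]
For a real number $\theta$, define $S$ by rounding the partial sums of $\rho^*$:
\begin{equation}\label{S}
1_S(s)=\Bigl\lfloor\theta+\sum_{i\le s}\rho_i^*\Bigr\rfloor-\Bigl\lfloor\theta+\sum_{i<s}\rho_i^*\Bigr\rfloor .
\end{equation}

\begin{lem}\label{fekete}
The set \eqref{S} has $N$ elements, and $|\alpha_j/\alpha_i|\le e/\delta$ for $i\in S$, $j\notin S$. In particular $|B_{ji}|\le e/\delta^2$.
\end{lem}

\begin{proof}
By telescoping, $|S|=N$ and the sum of $1_S-\rho^*$ over any interval of indices lies in $(-1,1)$. Each row of $G$ takes values in $(0,g]$, increases up to the diagonal and then decreases. It is therefore an integral over $[0,g]$ of indicators of intervals. Hence every entry of $G(1_S-\rho^*)$ has modulus at most $g$.

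Let $U=\phi-G\rho^*$. If $i\in S$ and $j\notin S$, then $\rho^*_i>0$ and $\rho^*_j<1$. Mass can thus be moved from $i$ to $j$, and optimality gives $U_j\le U_i$. Finally,
\[
\log|\alpha_j|=(\phi-G1_S)_j\le U_j+g,\qquad
\log|\alpha_i|=(\phi-G1_S)_i+g\ge U_i .\qedhere
\]
\end{proof}

\section{Hierarchical matrices}

We call a computation \emph{fast} if it takes $n\ell^{O(1)}$ bit operations, and a number \emph{moderate} if its modulus is at most $2^{\ell^{O(1)}}$. To \emph{compute} or \emph{approximate} a quantity means to find it with absolute error $2^{-P}$, for any prescribed $P=\ell^{O(1)}$.

One observation controls rounding errors. Suppose that an arithmetic circuit has $n\ell^{O(1)}$ gates and depth $\ell^{O(1)}$. Suppose also that its exact intermediate values and the reciprocals of its divisors are moderate. Each gate then amplifies small errors by a moderate factor, and so does the whole circuit. Fixed point arithmetic with $\ell^{O(1)}$ digits therefore computes its output fast. Long sums are always arranged as binary trees.

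A \emph{cell} is a dyadic interval $[j2^{-m},(j+1)2^{-m})$, with $0\le m\le\ell$, that contains a node. Each node lies in $\ell+1$ cells, and a cell of length $\delta$ contains one node. A matrix is \emph{hierarchical} if it is given in the form
\[
D+\sum_\nu y_\nu\tilde y_\nu^{\,*}.
\]
Here $D$ is diagonal, each pair $y_\nu,\tilde y_\nu$ is supported on the nodes of one cell, each cell is used $\ell^{O(1)}$ times, and all entries are moderate. Multiplying such a matrix by a vector is fast, and so is extracting its diagonal. The class is preserved by sums, transposition, complex conjugation and moderate diagonal factors.

\begin{lem}\label{fmm}
Let $-1\le\eta\le1$, and let $h(x)$ be $\log(x+i\eta)$, $(x+i\eta)^{-1}$ or $(x+i\eta)^{-2}$. A hierarchical approximation of the matrix with off-diagonal entries $h(x_s-x_{s'})$ and zero diagonal can be found fast.
\end{lem}

\begin{proof}
Two distinct nodes lie in different halves of exactly one cell. Fix a cell with midpoint $m$, and consider its nodes $x<m\le y$. At most one has $m-x\le\delta$, and it contributes a single rank one term. Group the others by the condition $2^{-j-1}<m-x\le2^{-j}$, where $0\le j<\ell$. If $c$ is the centre of this range of $x$, then $|x-c|\le(y-c)/3$. The Taylor series of $h(\pm(y-x))$ in $x-c$ therefore converge geometrically. Each group needs $O(P+\ell)$ terms, and each term has rank one.
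\end{proof}

\begin{lem}\label{res}
Let $M$ be Hermitian and hierarchical, with eigenvalues $\mu_j$. Let $\im z>0$, with $z$ and $1/\im z$ moderate. A hierarchical approximation of $(M-z)^{-1}$ can be found fast, and so can the sum of principal logarithms $\tr\log(M-z)=\sum\log(\mu_j-z)$.
\end{lem}

\begin{proof}
By symmetrizing and polarizing, write $M$ as a real diagonal matrix plus terms $cyy^*$, with $c=\pm1$ and $y\neq0$ supported in a cell. Adding one term changes the resolvent $R$ to
\begin{equation}\label{SM}
R'=R-\frac c\beta\,(Ry)(y^*R),\qquad\beta=1+c\,y^*Ry,\qquad\frac1\beta=1-c\,y^*R'y .
\end{equation}
All these resolvents have norm at most $1/\im z$, so $\beta$ and $1/\beta$ are moderate.

Add the terms in order of increasing cell length, treating all cells of one length in parallel. The current matrix is block diagonal with respect to those cells. Thus $Ry$ and $y^*R$ are supported in the cell of $y$, and $R$ stays hierarchical. There are $\ell^{O(1)}$ rounds, each consisting of a bounded number of fast matrix-vector products.

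Replacing $c$ by $\tau c$, with $0<\tau\le1$, multiplies the determinant by $1+\tau c\,y^*Ry$. The imaginary part of this number has the sign of $c$. By continuity, the step \eqref{SM} adds the principal value of $\log\beta$ to the sum of logarithms. We evaluate it stably by placing the branch cut on the imaginary half-axis opposite to $ci$.
\end{proof}

\begin{lem}\label{eig}
Let $M$ be real symmetric and hierarchical, with eigenvalues $\mu_0\ge\mu_1\ge\dots$. Any $\mu_k$ can be computed fast. If $x$ is within $\eta\le 1$ of an eigenvalue and $1/\eta$ is moderate, a real unit vector $y$ with $|(M-x)y|\le2n\eta$ can be computed fast.
\end{lem}

\begin{proof}
Lemma \ref{res} computes $\nu(x)=\sum_j\bigl(1+\pi^{-1}\arg(\mu_j-x-i\eta/n)\bigr)$. Each term lies in $(0,1)$. When $|\mu_j-x|\ge\eta$, it is within $1/(\pi n)$ of the indicator of $\mu_j>x$. Thus
\[
\#\{\mu_j\ge x+\eta\}-\tfrac13\le\nu(x)\le\#\{\mu_j>x-\eta\}+\tfrac13 .
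\]
Comparing an approximation of $\nu(x)$ with $k+\frac12$ certifies either $\mu_k>x-\eta$ or $\mu_k<x+\eta$. Bisection then finds $\mu_k$ within $2\eta$.

For the vector, consider
\[
A=\eta\im(M-x-i\eta)^{-1}=\eta^2\bigl((M-x)^2+\eta^2\bigr)^{-1}.
\]
Since $\tr A\ge\frac12$, we can find $s$ with $A_{ss}\ge1/(4n)$. Then $|Ae_s|\ge1/(4n)$ and $|(M-x)Ae_s|\le\eta/2$. Take $y=Ae_s/|Ae_s|$.
\end{proof}

\section{Solving the equilibrium problem}

Let $\sum\sigma_s=0$, and write $\sigma(I)=\sum_{x_s\in I}\sigma_s$. We compare the logarithmic energy with an energy on the tree of cells:
\[
E(\sigma)=\sigma^TG\sigma,\qquad T(\sigma)=\sum_{\text{cells }I}\sigma(I)^2 .
\]

\begin{lem}\label{tree}
We have $|\sigma|^2\le18E$ and $E\le4\ell^2T\le648\,\ell^5E$.
\end{lem}

\begin{proof}
Let $F(y)=\sum_{x_s<y}\sigma_s$ and
\[
\omega(h)^2=\int\bigl(F(y+h)-F(y)\bigr)^2dy=\sum_{s,s'}\sigma_s\sigma_{s'}\bigl(h-|x_s-x_{s'}|\bigr)_+ .
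\]
For all $s,s'$, including $s=s'$,
\[
\int_\delta^H(h-|x_s-x_{s'}|)_+\frac{dh}{h^2}=G_{ss'}+\log H-1+O(1/H).
\]
Since $\sum\sigma_s=0$, it follows that $E=\int_\delta^\infty\omega(h)^2h^{-2}dh$. The triangle inequality gives $\omega(h)\le\omega(r)+\omega(r+h)$. Squaring and integrating over $h\le r\le2h$, we obtain
\begin{equation}\label{om}
\omega(h)^2\le18hE\qquad(h\ge\delta).
\end{equation}
As $\omega(\delta)^2=\delta|\sigma|^2$, the first claim follows.

The nodes in $[y,y+h)$ are those of at most $2\ell$ disjoint cells. A given cell can be used only for a set of $y$ of measure at most $h$. By the Cauchy--Schwarz inequality, $\omega(h)^2\le2\ell hT$. Also $\omega$ is constant for $h\ge1$. Hence $E\le2\ell gT\le4\ell^2T$.

For the last inequality, let $F_j(a)$ be the mean of $F$ on $[a,a+2^{-j})$, and let $D_j(a)=F_j(a+2^{-j})-F_j(a)$. By Jensen's inequality and \eqref{om},
\[
\sum_{a\in2^{-j}\Z}D_j(a)^2\le18E\qquad(j\le\ell).
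\]
Moreover $F_{j-1}(a)-F_j(a)=\frac12D_j(a)$ and $|F(a)-F_\ell(a)|\le|\sigma([a,a+\delta))|$. Telescoping, we see that the Euclidean norm of $F-F_m$ on the grid $2^{-m}\Z$ is at most $(1+\frac{\ell-m}2)\sqrt{18E}$. Therefore, for $1\le m\le\ell$,
\[
\Bigl(\sum_{|I|=2^{-m}}\sigma(I)^2\Bigr)^{1/2}\le(3+\ell-m)\sqrt{18E}\le3\ell\sqrt{18E}.
\]
The cell $[0,1)$ contributes nothing, so $T\le162\,\ell^3E$.
\end{proof}

\begin{pr}\label{findS}
If the nodes and the $\phi_s$ are dyadic rationals with $\ell^{O(1)}$ digits, a set of the form \eqref{S} can be found fast.
\end{pr}

\begin{proof}
Let $P$ be a sufficiently large constant multiple of $\ell$. Let $\psi$ be the piecewise linear interpolant of $r^2$ at $0$ and at $\pm2^j$, $-P\le j\le\ell$. It is convex, and
\[
r^2\le\psi(r)\le2r^2+4^{-P}\qquad(|r|\le n).
\]
Start from the indicator $\rho$ of any $N$ indices. At each step use Lemma \ref{fmm} to find $U\in2^{-P}\Z^n$ whose entries are within $2^{-P}$ of those of $\phi-G\rho$. Then replace $\rho$ by $\rho+\sigma$, where $\sigma$ maximizes
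\[
m(\sigma)=U\cdot\sigma-2\ell^2\sum_{\text{cells }I}\psi(\sigma(I))\qquad\text{subject to}\quad\rho+\sigma\in\Delta .
\]

\emph{Each step is fast and exact.} Suppose inductively that $\rho\in2^{-P}\Z^n$. For a cell $I$, consider the terms of $-m$ that belong to its nodes and to the cells contained in it. Let $H_I(r)$ be their minimum subject to $\sigma(I)=r$ and $-\rho_s\le\sigma_s\le1-\rho_s$. For a cell of length $\delta$, this is $-U_sr+2\ell^2\psi(r)$ on $[-\rho_s,1-\rho_s]$. For a larger cell, it is $2\ell^2\psi$ plus the infimal convolution of the functions of its nonempty halves.

All these functions are convex and piecewise linear. Store each as the left end of its domain and a list of segment lengths, sorted by slope. Infimal convolution adds the left ends and merges the lists. Adding $2\ell^2\psi$ creates $O(\ell)$ new breakpoints. Thus $H_I$ has $O(\ell^2)$ segments per node of $I$. All breakpoints and slopes lie in $2^{-P}\Z$ and have $O(\ell)$ digits. Starting from $r=0$ on $[0,1)$ and undoing the merges, we obtain a maximizer $\sigma\in2^{-P}\Z^n$.

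\emph{Few steps are needed.} Put $\kappa=1296\,\ell^5$ and $\sigma^*=\rho^*-\rho$. The vector $\sigma^*/\kappa$ is admissible. Using the two comparisons of Lemma \ref{tree}, we have, up to additive errors $2^{O(\ell)-P}$,
\begin{align*}
\Phi(\rho+\sigma)-\Phi(\rho)&\ge m(\sigma)\ge m(\sigma^*/\kappa)\\
&\ge\frac1\kappa\Bigl((\phi-G\rho)\cdot\sigma^*-\tfrac12E(\sigma^*)\Bigr)=\frac{\Phi(\rho^*)-\Phi(\rho)}\kappa .
\end{align*}
The initial defect $\Phi(\rho^*)-\Phi(\rho)$ is at most $2^{O(\ell)}$. After $O(\kappa P)$ steps it is therefore at most $2^{O(\ell)-P}$. By the optimality of $\rho^*$ and Lemma \ref{tree}, the defect is at least $\frac12E(\sigma^*)\ge|\sigma^*|^2/36$. For $P$ large enough we thus reach $\sum|\rho_s-\rho^*_s|<1/(2n)$.

\emph{Rounding.} The partial sums of $\rho$ take at most $n$ values modulo $1$. By sorting them, we find $\theta$ such that all partial sums, shifted by $\theta$, are at distance at least $1/(2n)$ from $\Z$. Then \eqref{S} gives the same set for $\rho$ as for $\rho^*$.
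\end{proof}

\section{The algorithm for a given measure}

\begin{pr}\label{fastproj}
Under assumption {\rm(a)}, a real symmetric hierarchical approximation of $\pi_2$ can be found fast.
\end{pr}

\begin{proof}
First round the nodes and the $\phi_s$ to multiples of $2^{-P}$, keeping the nodes in $[0,1)$. Consider the set that Lemma \ref{fekete} gives for the original data. For this set, rounding multiplies each entry of \eqref{B} by $1+O(n2^{-P}/\delta)$. By \eqref{proj}, it changes $\pi_2$ by at most $2^{O(\ell)-P}$. So, after increasing $\ell$ by one, we may assume that the data are dyadic.

Find $S$ by Proposition \ref{findS}. Compute all $\log|\alpha_s|$ by Lemma \ref{fmm}, and the signs of the $\alpha_s$ by counting. Let $\alpha=\min_{i\in S}|\alpha_i|$. By Lemma \ref{fekete}, the numbers $\alpha_j/\alpha$ for $j\notin S$ and $\alpha/\alpha_i$ for $i\in S$ have modulus at most $e/\delta$. We compute them from their logarithms. Now \eqref{B} and Lemma \ref{fmm} give a skew-symmetric hierarchical approximation of $X$. Apply Lemma \ref{res} to
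\[
(1+X)^{-1}=-i(-iX-i)^{-1},
\]
insert the result in \eqref{proj}, and take the real symmetric part.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} in case {\rm(a)}]
Let $\theta$ be a small constant multiple of $\delta$, and let $\eta=\theta^2/n$. For $|t|\le2^{5\ell}$, Proposition \ref{fastproj} approximates $\pi_2(t)$, and hence $V_1(t)$, by a hierarchical matrix. Lemma \ref{eig} then gives $\lambda_k(t)$ within $\eta$. By \eqref{fermi}, comparing the result with $1/2$ certifies either $\ve_k<t+5\eta$ or $\ve_k>t-5\eta$. In view of \eqref{range}, $O(\ell)$ bisection steps produce $t$ with $|t-\ve_k|\le6\eta$.

For this $t$ we have $|\lambda_k(t)-\frac12|\le2\eta$. Lemma \ref{eig} gives a unit vector $y$ with
\[
|(V_1(t)-\tfrac12)y|=O(n\eta)=O(\theta^2).
\]
Let $J$ be the set of proper $j$ with $|\ve_j-\ve_k|\le\theta$. By \eqref{fermi}, all eigenvalues of $V_1(t)$ with index outside $J$ are at least $\theta/10$ away from $1/2$. Hence $y$ is within $O(\theta)$ of a unit vector $\sum_Jc_ju_j$. By \eqref{fermi} and \eqref{CS}, the vectors
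\[
y'=2(1-\pi_1)\pi_2(t)y\qquad\text{and}\qquad\frac{y}{\sqrt{1+e^t}}+\frac{y'}{\sqrt{1+e^{-t}}}
\]
are within $O(\theta)$ of $\sum_Jc_jv_j$ and $\sum_Jc_jf_j$. If $W$ is an interval, Theorem \ref{sturm} gives $J=\{k\}$.
\end{proof}

\section{Starting from the recurrence coefficients}

Case (b) follows from case (a), with $\ell$ increased by a constant factor, and from the next proposition. The weights may be exponentially small, so an ordinary approximate diagonalization of $L$ is not enough.

\begin{pr}
Under assumption {\rm(b)} we have $|\log w_s|\le2^{O(\ell)}$. All the $x_s$ and all the $\log w_s$ can be computed fast. The change of basis \eqref{es} can be applied fast to a unit vector.
\end{pr}

\begin{proof}
Halve the set $\{0,\dots,n-1\}$ repeatedly, as evenly as possible, and call the resulting intervals \emph{blocks}. Let $L_I$ be the principal submatrix of $L$ on a block $I$. It differs from the direct sum over the two halves of $I$ by two terms $\pm\frac12a_m(d_{m-1}\pm d_m)(d_{m-1}\pm d_m)^T$.

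\emph{Step 1: diagonalizing the blocks.} Work from small blocks to large ones, adding one such term at a time. In the current eigenbasis we must diagonalize $\operatorname{diag}(\xi_i)\pm\zeta\zeta^T$. Fix a small dyadic $\tau$ with $1/\tau$ moderate. By a perturbation of norm $O(n\tau)$, make the $\xi_i$ distinct multiples of $\tau$ and the $\zeta_i$ nonzero multiples of $\tau$, with $|\zeta|\le2$. The eigenvalues are then the roots of
\[
1\pm\sum_i\frac{\zeta_i^2}{\xi_i-x}=0,
\]
and they interlace with the $\xi_i$. If a root satisfies $|x-\xi_i|\le\tau/2$, then $\tau^2/|x-\xi_i|\le1+8/\tau$. So every root is at least $\tau^3/9$ away from every $\xi_i$. On the bounded range in question, the derivative of the left side has modulus at least a constant times $\tau^2$. We can therefore find all roots by simultaneous bisection. Each round is one use of Lemma \ref{fmm}, after rescaling and with a polynomially larger $\ell$.

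The eigenvectors are proportional to $(\zeta_i/(\xi_i-x))_i$. The same lemma normalizes them and applies the resulting orthogonal matrix or its transpose. There are $O(\ell)$ stages in all. We obtain diagonal matrices $\Lambda_I$ and orthogonal matrices $Q_I$ in factored form, with
\[
\|L_I-Q_I\Lambda_IQ_I^T\|=O(n\ell\tau).
\]
Applying $Q_I$ or $Q_I^T$ costs $|I|\ell^{O(1)}$. For the full block this gives the nodes. As they are separated, the columns of the full matrix $Q$ are the $\pm e_s$, up to $2^{O(\ell)}\tau$. Let $\chi$ be the sum of these columns. The unknown signs are those of the numbers $\langle\chi,e_s\rangle$, which are close to $\pm1$.

\emph{Step 2: locating a large entry of each eigenvector.} Let $z_s=x_s+i\eta$. Here $\eta$ is small, $1/\eta$ is moderate, and $\tau$ is chosen after $\eta$, so small that the errors of Step 1 are negligible below. Then
\begin{equation}\label{pole}
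\eta\im(L-z_s)^{-1}=e_se_s^T+O(\eta^2/\delta^2).
\end{equation}
Attach three vectors to a block $I$: its first and last basis vectors, and the restriction $\chi_I$ of $\chi$. The \emph{data} of $I$ at $z$ are $\tr\log(L_I-z)$ and the matrix elements of $(L_I-z)^{-1}$ between these vectors. By Step 1 they are logarithmic and Cauchy sums over the entries of $\Lambda_I$. Lemma \ref{fmm} evaluates them at any $q$ of the points $z_s$ at cost $(|I|+q)\ell^{O(1)}$, after a negligible shift that separates all the points involved.

Suppose that an interval of indices is partitioned into $O(\ell)$ blocks with known data. Insert the missing couplings by \eqref{SM}. At cost $\ell^{O(1)}$ this gives $\tr\log$ for the submatrix on that interval, and the elements of its resolvent between all the attached vectors. For a partition of the full index set, \eqref{pole} then yields $\langle\chi_I,e_s\rangle\langle e_s,\chi\rangle$ for each of its blocks.

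For each $s$, start with the full block. Repeatedly pass to the half $I$ with the larger computed value of $|\langle\chi_I,e_s\rangle|$, keeping the other half in the partition. We do this for all $s$ together, one generation at a time, which is fast. The descent ends at an index $m$ for which $y=\langle e_s,d_m\rangle$ satisfies $|y\langle\chi,d_m\rangle|\ge1/(4n)$. Hence $|y|\ge1/(4n^2)$. The final partition gives $y^2$ and $y\langle e_s,\chi\rangle$. Its blocks to the left of $m$ give $\tr\log(L'-z_s)$, where $L'$ is the leading $m\times m$ submatrix of $L$.

\emph{Step 3: the weights.} By \eqref{es},
\begin{equation}\label{wt}
y=\sqrt{w_s}\ \frac{\det(x_s-L')}{a_1\cdots a_m}.
\end{equation}
The determinant has modulus at most $1$, so $1\ge w_s\ge y^2\delta^{2n}$. This is the bound on $\log w_s$.

Let $h$ be a unit eigenvector of $L'$ with eigenvalue $\xi$, extended by zeros. Then $(L-\xi)h=c\,d_m$ for some $c$. Pairing with $e_s$ gives $|cy|\le|x_s-\xi|$, and hence $|(L-x_s)h|\le2|x_s-\xi|/|y|$. On the other hand, $h\perp d_m$ implies $\langle h,e_s\rangle^2\le1-y^2$, so that $|(L-x_s)h|\ge\delta|y|$. Therefore $|x_s-\xi|\ge\delta y^2/2$.

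It follows that $\tr\log(L'-z_s)$ is within $2^{O(\ell)}\eta$ of a logarithm of $\det(L'-x_s)$. Now \eqref{wt} gives $\log w_s$ and the sign of $y$. This determines the sign of $\langle e_s,\chi\rangle$, and so the change of basis.
\end{proof}

\section{Cauchy matrices and examples from signal processing}

The key is to read \eqref{B} backwards. Consider a real Cauchy matrix
\[
C_{ji}=\frac{p_jq_i}{x_j-x_i},\qquad i\in W,\quad j\notin W,
\]
with nodes as in Theorem \ref{main}. The two sets of nodes may interlace in any way. Let the factors be given by their signs and by the numbers $\log|p_j|,\log|q_i|\in[-2^\ell,2^\ell]$. Take $N=|W|$ and $S=W$, and choose the weights so that $|\alpha_j|=|p_j|$ and $|\alpha_i|=1/|q_i|$. Their logarithms have size $2^{O(\ell)}$ and are computed by Lemma \ref{fmm}. Then $B$ equals $C$ up to known signs of rows and columns. As $f_k$ lies in the graph of $B$, we have $Bu_k=e^{\ve_k/2}v_k$.

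\begin{cor}
Any singular value of $C$ can be computed with relative error $\delta$ in $n\ell^{O(1)}$ bit operations, together with singular vectors in the sense of \eqref{out}. If $W$ is an interval, the whole singular value decomposition takes $n^2\ell^{O(1)}$ bit operations.
\end{cor}

Trigonometric polynomials are covered by the identity
\begin{equation}\label{cot}
\sum_{m<N}c_me^{2\pi im\theta}=\bigl(e^{i\pi\theta}\sin\pi\theta\bigr)^{N-1}p(\cot\pi\theta),
\end{equation}
where $p(x)=\sum c_m(x+i)^m(x-i)^{N-1-m}$ runs over all complex polynomials of degree less than $N$. The points $\theta_s=(s+\frac12)/n$ give, after an affine change of variable, a measure satisfying (a) with $\ell=O(\log n)$. So Theorem \ref{main} applies to the discrete Fourier transform with $N$ consecutive times and an arbitrary set of frequencies. Continuous frequencies can be treated too.

\begin{cor}
Let $N\le2^\ell$, and let $\Omega\subset\R/\Z$ be a union of $b$ arcs with endpoints in $\delta\Z$, with $0<|\Omega|<1$. Any level of the multiband prolate matrix
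\[
\Bigl(\int_\Omega e^{2\pi i(m'-m)\theta}\,d\theta\Bigr)_{0\le m,m'<N}
\]
can be computed within $\delta$ in $bN\ell^{O(1)}$ bit operations, together with an eigenvector in the sense of \eqref{out}.
\end{cor}

\begin{proof}
Cut the circle at the endpoints of the arcs and at the multiples of $1/4$. On a piece $|\theta-\theta_0|\le h$, substitute $\sin\pi(\theta-\theta_0)=r\sin\pi h$. For $f$ as in \eqref{cot}, the even part of $|f|^2$ is a polynomial in $r$ of degree less than $2N$, nonnegative on $[-1,1]$. Let $\eta=2^{-P}$, with $P$ a large multiple of $\ell$. The Jacobian $d\theta/dr$ agrees with an even polynomial of degree $O(P)$ up to a factor $1+O(\eta)$.

Now use Fej\'er's rule on $M=2N+O(P)$ Chebyshev points. It is symmetric and exact in degree less than $M$. Its weights are at least $2/(M(M+1))$ and are given by a fast cosine transform. The rule therefore reproduces $\int_\Omega|f|^2$ and $\int_{\Omega^c}|f|^2$ up to factors $1+O(\eta)$. By \eqref{cot}, Theorem \ref{main} applies to this discrete problem, with $\ell$ increased by a constant factor. By \eqref{minmax}, its levels are within $O(\eta)$ of the true ones.

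Let $\tilde f$ be a normalized discrete eigenfunction with eigenvalue $\cos^2\tilde\vartheta$ and level $\tilde\ve$. Write the true eigenvalues as $\cos^2\vartheta_j$, with all angles in $(0,\pi/2)$. Test the discrete eigenvalue equation against $f_j$, and replace the two quadratures by integrals. This gives
\[
|\langle\tilde f,f_j\rangle|\,|\cos^2\tilde\vartheta-\cos^2\vartheta_j|\le O(\eta)\sin\tilde\vartheta\cos\tilde\vartheta\,\sin(\tilde\vartheta+\vartheta_j),
\]
that is, $|\langle\tilde f,f_j\rangle\sin(\vartheta_j-\tilde\vartheta)|\le O(\eta)\sin\tilde\vartheta\cos\tilde\vartheta$. Since $d\vartheta/d\ve=\frac12\sin\vartheta\cos\vartheta$, we get
\[
|\langle\tilde f,f_j\rangle|\le\frac{O(\eta)}{\min(1,|\ve_j-\tilde\ve|)} .
\]
Hence the discrete output, computed with a smaller tolerance, has the required form. Its Fourier coefficients are given within $O(\eta)$ by the quadrature, and are evaluated by one nonuniform fast Fourier transform \cite{DR}.
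\end{proof}

\section{Conclusions}

We have established the following.

(i) For any Jacobi matrix and any interval, the nontrivial spectrum of the limiting operators is simple, the levels obey a sharp separation bound, and the eigenvectors have the Sturm property. Simplicity also holds for general measures and for Sturm--Liouville operators.

(ii) For any measure and any band, the reweighted Christoffel--Darboux kernels form a commuting family that brings each eigenvalue in turn to $1/2$.

(iii) On a polynomially separated grid, this family yields any level and a corresponding eigenvector in nearly linear time. Bispectrality is therefore not needed for the computation that motivated the search for commuting operators.

(iv) The same bound holds for multiband prolate matrices and for singular values and vectors of real Cauchy matrices.

The operators $V_1(t)$ are not banded, and our results say nothing about the conjecture of \cite{GVZ} on the form of local commuting operators. The powers of $\ell$ in our bounds are large and the algorithm has not been implemented, so the Heun operator remains the simpler tool where it exists. Proposition \ref{tilt} holds for any two projections, whereas Lemma \ref{fekete} relies on Lagrange interpolation in one variable. Finding a substitute for that lemma for matrix valued polynomials, or for regions of the sphere, is an open problem.

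\end{document}
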